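\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\muu}{\widehat{\mu}}
\newcommand{\D}{\mathcal{D}(\Omega)}
\newcommand{\A}{\mathcal{A}(\Omega)}
\newcommand{\s}{\mathcal{S}(\Omega)}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A Scalar Proof of Stability for the Reciprocal Sum of Neumann Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Li and Wang on the stability of the reciprocal-sum inequality for the first $d$ nonzero Neumann eigenvalues of a bounded Lipschitz domain in $\R^d$. We run Weinberger's argument with the weight $1/(1+\mu_i)$ on the $i$-th trial function. This shows that, among domains with the volume of the unit ball, the ball minimizes $\sum_{i=1}^d 1/(1+\mu_i)$. An algebraic identity then splits the reciprocal-sum deficit into two nonnegative terms, which control the individual eigenvalues, their sum, and the Fraenkel asymmetry. The proof needs no matrix inequalities and no case distinctions, and it improves the constants in every dimension.
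\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Throughout, $d\geq2$, $\B$ is the unit ball of $\R^d$, $\omega_d=|\B|$, and $\Omega\subset\R^d$ is a bounded Lipschitz domain with Neumann eigenvalues
\[
0=\mu_0(\Omega)<\mu_1(\Omega)\leq\mu_2(\Omega)\leq\cdots .
\]
We write
\[
\muu_i(\Omega)=\Big(\frac{|\Omega|}{\omega_d}\Big)^{\frac2d}\mu_i(\Omega),
\qquad
\lambda=\mu_1(\B)=\dots=\mu_d(\B).
\]
The inequality $\muu_1(\Omega)\leq\lambda$ is due to Szeg\H{o} \cite{Sze54} for simply connected planar domains and to Weinberger \cite{Wei56} in general. Ashbaugh and Benguria \cite{AB93} conjectured the stronger statement that the deficit
\[
\D=\sum_{i=1}^d\frac1{\muu_i(\Omega)}-\frac d\lambda
\]
is nonnegative. Xia and Wang \cite{XW23} obtained the version with $d-1$ terms, and He, Li, and Tang settled the conjecture.

\begin{theorem}[\cite{HLT26}]\label{thm:HLT}
One has $\D\geq0$, with equality exactly when $\Omega$ is a ball.
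\end{theorem}

Their proof compares the mass and energy matrices of Weinberger's trial functions and ends with a trace inequality. The matrix method has since been carried to curved spaces and to a two-ball problem \cite{YZ26,Men26,CY26}.

Stability in terms of asymmetry was proved by Nadirashvili \cite{Nad97} for the reciprocal sum on simply connected planar domains, and by Brasco and Pratelli \cite{BP12} for the Szeg\H{o}--Weinberger inequality. Li and Wang \cite{LW26} recently proved spectral and geometric stability for Theorem~\ref{thm:HLT} in all dimensions. They use a quantitative form of the matrix lemma of \cite{HLT26}, separate arguments for small and large deviations from the ball, and an estimate derived from the Hadamard product of a Bessel function. The aim of this paper is to prove their results without any of these steps.

\subsection{Main results}
Some of the constants depend on a universal upper bound for $\muu_d$. Kr\"oger \cite{Kro92} and Bucur and Henrot \cite{BH19} proved, respectively, that
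\begin{equation}\label{eq:universal}
\muu_k(\Omega)\leq4\pi^2\Big(\frac{(d+2)k}{2\omega_d^2}\Big)^{\frac2d}\quad(k\geq1),
\qquad
\muu_2(\Omega)\leq2^{\frac2d}\lambda .
\end{equation}
As in \cite{LW26}, let $K_d$ be the first bound with $k=d$ when $d\geq3$, and let $K_2=2\lambda$. Thus $\muu_d(\Omega)\leq K_d$. Any other universal bound would serve, so the second inequality in \eqref{eq:universal} affects only the size of the constants.

The next four statements are Theorem~1.2, Corollary~1.3, and Theorems~1.4 and~1.5 of \cite{LW26}, with better constants (see Remark~\ref{rem:constants}). In the first, a sum also replaces the maximum over $i$.

\begin{theorem}\label{thm:individual}
Every bounded Lipschitz domain $\Omega\subset\R^d$ satisfies
\begin{equation}\label{eq:individual}
\D\geq\gamma_d\sum_{i=1}^d\big(\muu_i(\Omega)-\lambda\big)^2,
\qquad \gamma_d=\frac1{\lambda^2K_d(K_d+1)} .
\end{equation}
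\end{theorem}

\begin{corollary}\label{cor:splitting}
With the same constant, $\muu_d(\Omega)-\muu_1(\Omega)\leq\sqrt{2\D/\gamma_d}$.
\end{corollary}

For the sum $\s=\sum_{i=1}^d\muu_i(\Omega)$ the estimate is linear.

\begin{theorem}\label{thm:sum}
Every bounded Lipschitz domain $\Omega\subset\R^d$ satisfies
\begin{equation}\label{eq:sum}
\D\geq\tau_d\,\big|\s-\mathcal S(\B)\big|,
\qquad \tau_d=\frac1{\lambda^2K_d}.
\end{equation}
\end{theorem}

The geometric estimate involves the Fraenkel asymmetry $\A$, which is the infimum of $|\Omega\Delta B|/|\Omega|$ over all balls $B$ with $|B|=|\Omega|$.

\begin{theorem}\label{thm:fraenkel}
Every bounded Lipschitz domain $\Omega\subset\R^d$ satisfies
\begin{equation}\label{eq:fraenkel}
\D\geq\kappa_d\,\A^2,
\qquad \kappa_d=\frac{d-1}{10\lambda^2}.
\end{equation}
\end{theorem}

Li and Wang also bound $\muu_2-\muu_1$ and $\muu_d-\muu_1$ by the Szeg\H{o}--Weinberger deficit \cite[Theorems 1.6 and 1.8]{LW26}. Both bounds follow from the next one and \eqref{eq:universal} (see Remark~\ref{rem:gap}).

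\begin{theorem}\label{thm:gap}
For $2\leq k\leq d$,
\begin{equation}\label{eq:gap}
\muu_k(\Omega)-\muu_1(\Omega)\leq\frac d{d-k+1}\cdot\frac{1+\muu_k(\Omega)}{1+\lambda}\,\big(\lambda-\muu_1(\Omega)\big).
\end{equation}
\end{theorem}

For completeness we also reprove \cite[Theorem 1.9]{LW26}. Nothing else in the paper depends on it.

\begin{theorem}\label{thm:sharp}
The exponents in \eqref{eq:individual}--\eqref{eq:gap} and in Corollary~\ref{cor:splitting} are optimal.
\end{theorem}

Behind all of these estimates is the following strengthening of Theorem~\ref{thm:HLT}.

\begin{theorem}\label{thm:shift}
Every bounded Lipschitz domain $\Omega\subset\R^d$ satisfies
\begin{equation}\label{eq:shift}
\sum_{i=1}^d\frac1{1+\muu_i(\Omega)}\geq\frac d{1+\lambda},
\end{equation}
with equality exactly when $\Omega$ is a ball.
\end{theorem}

\subsection{Proof strategy}
Let $|\Omega|=\omega_d$, and let $u_1,\dots,u_d$ be Weinberger's trial functions. On the unit sphere, $|\nabla u_i|^2-\mu_iu_i^2$ equals $1-(1+\mu_i)x_i^2$. If we divide by $1+\mu_i$ and sum over $i$, the result is constant on the sphere, at least this constant inside, and at most this constant outside. Weinberger's comparison of $\Omega$ with $\B$ therefore applies to this one scalar function, and it gives \eqref{eq:shift} with a remainder. The stability estimates then come from the identity \eqref{eq:identity}, which expresses $\D$ as a multiple of the deficit in \eqref{eq:shift} plus a sum of squares.

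The trial functions, their centering, and the comparison with the ball are from \cite{Wei56}. We find the center by minimization, as in \cite{Lau21}. The rotation in Lemma~\ref{lem:trial} is the one used in \cite{AB93,XW23}, and the comparison with an annulus in Section~\ref{sec:fraenkel} follows \cite{BP12}. What we add is the choice of weights and the identity.

The cancellation on the sphere is a scalar counterpart of the trace-free matrix of \cite{HLT26}, and \eqref{eq:shift} could also be extracted from the matrix bounds there. For $d=2$ it is equivalent to an inequality in \cite[Section 7]{LW26} (see Remark~\ref{rem:planar}). We have not seen it stated for $d\geq3$. Reciprocals of shifted Ritz values occur in a matrix argument of Wang and Zeng \cite[Section 3]{WZ26} on closed manifolds. The shift in the title of \cite{CY26} is a shift of the index.

\subsection{Organization of the paper}
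Section~\ref{sec:prelim} contains the weighted comparison and the identity, and with them the proofs of Theorems~\ref{thm:shift} and~\ref{thm:HLT}. Sections~\ref{sec:eigen} and~\ref{sec:fraenkel} deduce spectral and geometric stability. Section~\ref{sec:gap} treats the gaps and the planar case, and Section~\ref{sec:sharp} the exponents.

\section{Preliminaries}\label{sec:prelim}

All the statements are invariant under similarities. In Sections~\ref{sec:prelim}--\ref{sec:gap} we assume $|\Omega|=\omega_d$ and write $\mu_i=\mu_i(\Omega)=\muu_i(\Omega)$. Put $r=|x|$ and $\theta=x/r$.

We recall the classical description of the eigenspace of $\lambda$ on $\B$ (see \cite{Wei56,AB93}). It is spanned by the functions $g(r)\theta_i$, where $g$ is a multiple of $r^{1-d/2}J_{d/2}(\sqrt\lambda\,r)$ and $r=1$ is the first positive zero of $g'$. Normalize $g(1)=1$, so that $g$ increases from $0$ to $1$ on $[0,1]$. For the smooth positive function $h=g/r$, the eigenvalue equation reads $(r^{d+1}h')'=-\lambda r^{d+1}h$. Hence $h$ decreases, and
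\begin{equation}\label{eq:g}
r\leq g(r)\leq1\qquad(0\leq r\leq1).
\end{equation}
Let $G=g$ on $[0,1]$ and $G=1$ on $[1,\infty)$. The field $u=(u_1,\dots,u_d)=G(r)\theta$ is $C^1$ on $\R^d$, and
\begin{equation}\label{eq:grad}
u_i^2=G^2\theta_i^2,\qquad|\nabla u_i|^2=G'^2\theta_i^2+\frac{G^2}{r^2}(1-\theta_i^2).
\end{equation}
On the ball,
\begin{equation}\label{eq:ball}
\int_\B u_i^2\dd x=a,\qquad\int_\B|\nabla u_i|^2\dd x=\lambda a,
\qquad\text{where }a=\frac1d\int_\B g^2\dd x\leq\frac{\omega_d}d .
\end{equation}
Summing \eqref{eq:grad} over $i$ and integrating over $\B$ shows that $\lambda>d-1$. In particular $K_d\geq\lambda>1$.

\begin{lemma}\label{lem:trial}
After a rigid motion of $\Omega$,
\begin{equation}\label{eq:rayleigh}
\int_\Omega\big(|\nabla u_i|^2-\mu_iu_i^2\big)\dd x\geq0,\qquad i=1,\dots,d.
\end{equation}
\end{lemma}

\begin{proof}
The $C^1$ function $y\mapsto\int_\Omega\int_0^{|x-y|}G(t)\dd t\dd x$ tends to infinity with $|y|$, and its gradient is $-\int_\Omega u(x-y)\dd x$. Placing the origin at a minimum point gives $\int_\Omega u\dd x=0$.

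Let $\varphi_0,\varphi_1,\dots$ be orthonormal eigenfunctions for $\mu_0,\mu_1,\dots$. By the Gram--Schmidt process, there is an orthonormal basis $e_1,\dots,e_d$ of $\R^d$ such that $\int_\Omega\varphi_ju\dd x\in\operatorname{span}(e_1,\dots,e_j)$ for $1\leq j<d$. Take it as the coordinate basis. Then $u_i=u\cdot e_i$ is orthogonal to $\varphi_0,\dots,\varphi_{i-1}$, and \eqref{eq:rayleigh} is Rayleigh's principle.
\end{proof}

We keep $\Omega$ in this position and set
\[
w_i=\frac1{1+\mu_i},\qquad
\E=\sum_{i=1}^d\frac{\lambda-\mu_i}{1+\mu_i}=(1+\lambda)\sum_{i=1}^dw_i-d,\qquad
\V=\sum_{i=1}^d\frac{(\mu_i-\lambda)^2}{\mu_i(1+\mu_i)} .
\]
The next lemma is the main step of the proof.

\begin{lemma}\label{lem:key}
We have
\begin{equation}\label{eq:key}
\E\geq\frac d{\omega_d}\Big(\sum_{i=2}^dw_i\Big)\int_{\Omega\setminus\B}\big(1-r^{-2}\big)\dd x\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
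Let $F=\sum_{i=1}^dw_i\big(|\nabla u_i|^2-\mu_iu_i^2\big)$. Then $\int_\Omega F\dd x\geq0$ by \eqref{eq:rayleigh}, and $\int_\B F\dd x=a\E$ by \eqref{eq:ball}. Since $w_i(1+\mu_i)=1$ and $|\theta|=1$, the quantity
\[
c=\sum_{i=1}^dw_i\big(1-\theta_i^2-\mu_i\theta_i^2\big)=\sum_{i=1}^dw_i-1
\]
does not depend on $\theta$. In $\B$, \eqref{eq:g} and \eqref{eq:grad} give $|\nabla u_i|^2\geq1-\theta_i^2$ and $u_i^2\leq\theta_i^2$, so $F\geq c$. Outside $\B$ we have $G=1$, so
\[
c-F=(1-r^{-2})\sum_{i=1}^dw_i(1-\theta_i^2)\geq(1-r^{-2})\sum_{i=2}^dw_i ,
\]
where we used $\sum_iw_i\theta_i^2\leq w_1$. As $|\B\setminus\Omega|=|\Omega\setminus\B|$,
\begin{align*}
a\E\geq\int_\B F\dd x-\int_\Omega F\dd x
&=\int_{\B\setminus\Omega}(F-c)\dd x+\int_{\Omega\setminus\B}(c-F)\dd x\\
&\geq\Big(\sum_{i=2}^dw_i\Big)\int_{\Omega\setminus\B}(1-r^{-2})\dd x .
\end{align*}
It remains to divide by $a$ and use $a\leq\omega_d/d$.
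\end{proof}

For every $\mu>0$,
\[
\lambda^2\Big(\frac1\mu-\frac1\lambda\Big)=(1+\lambda)\frac{\lambda-\mu}{1+\mu}+\frac{(\mu-\lambda)^2}{\mu(1+\mu)} .
\]
Summing over $\mu=\mu_1,\dots,\mu_d$ gives the identity
\begin{equation}\label{eq:identity}
\lambda^2\D=(1+\lambda)\E+\V ,
\end{equation}
in which both terms on the right are nonnegative.

\begin{proof}[Proof of Theorems~\ref{thm:shift} and~\ref{thm:HLT}]
Inequality \eqref{eq:shift} is $\E\geq0$, and $\D\geq0$ follows from \eqref{eq:identity}. Equality in either one forces $\E=0$, hence $|\Omega\setminus\B|=0$ by \eqref{eq:key}. Then $\Omega$ and $\B$ agree up to a null set and so have the same closure. A Lipschitz domain is the interior of its closure, so $\Omega=\B$. Balls clearly give equality.
\end{proof}

\section{Stability in terms of the eigenvalues}\label{sec:eigen}

\begin{proof}[Proof of Theorem~\ref{thm:individual} and Corollary~\ref{cor:splitting}]
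By \eqref{eq:identity} and $\mu_i\leq K_d$,
\[
\lambda^2\D\geq\V\geq\frac1{K_d(K_d+1)}\sum_{i=1}^d(\mu_i-\lambda)^2 .
\]
The corollary follows because the last sum is at least $\frac12(\mu_d-\mu_1)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Writing $1+\mu_i=(\mu_i-\lambda)+(1+\lambda)$, we find
\[
\s-\mathcal S(\B)=\sum_{i=1}^d\frac{(\mu_i-\lambda)(1+\mu_i)}{1+\mu_i}
=\sum_{i=1}^d\frac{(\mu_i-\lambda)^2}{1+\mu_i}-(1+\lambda)\E .
\]
The last sum lies between $0$ and $K_d\V$. Hence \eqref{eq:identity} gives
\[
-\lambda^2\D\leq\s-\mathcal S(\B)\leq K_d\lambda^2\D ,
\]
and \eqref{eq:sum} follows since $K_d>1$.
\end{proof}

\section{Stability in terms of the Fraenkel asymmetry}\label{sec:fraenkel}

\begin{proof}[Proof of Theorem~\ref{thm:fraenkel}]
Let $m=|\Omega\setminus\B|/\omega_d$, so that $\A/2\leq m\leq1$. Since $1-r^{-2}$ increases with $r$, its integral over $\Omega\setminus\B$ is at least its integral over the annulus $\{1<r^d<1+m\}$, which has the same volume. For $0\leq t\leq1$, Bernoulli's inequality gives $(1+t)^{-2/d}=\big(1-\frac t{1+t}\big)^{2/d}\leq1-\frac td$. Therefore
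\[
\frac d{\omega_d}\int_{\Omega\setminus\B}(1-r^{-2})\dd x
\geq d\int_0^m\big(1-(1+t)^{-\frac2d}\big)\dd t\geq\frac{m^2}2\geq\alpha,
\qquad\text{where }\alpha=\frac{\A^2}8\leq\frac12 .
\]
Put $\delta_i=\frac{\lambda-\mu_i}{1+\mu_i}$. Then $(1+\lambda)w_i=1+\delta_i$ and $\V\geq\sum_i\delta_i^2$. By \eqref{eq:key} and \eqref{eq:identity},
\[
\lambda^2\D\geq\sum_{i=2}^d\big(\alpha+\alpha\delta_i+\delta_i^2\big)
\geq(d-1)\Big(\alpha-\frac{\alpha^2}4\Big)\geq\frac78(d-1)\alpha\geq\frac{d-1}{10}\A^2 .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:constants}
Denote the constants of \cite{LW26} by $\gamma_d',\tau_d',\kappa_d'$. Each is defined in Section~3 or~4 of that paper as a minimum. Keeping one entry of each minimum gives
\[
\gamma_d'\leq\frac\eta{4(K_d+\lambda)^2},\qquad
\tau_d'\leq\frac\eta{4d(K_d+\lambda)},\qquad
\kappa_d'\leq\frac\eta{16},\qquad
\text{where }\eta=\frac{\lambda+1}{\lambda^2\big(\lambda+\frac{\omega_d}{da}\big)} .
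\]
By \eqref{eq:ball}, $\eta\leq\lambda^{-2}$. Hence $\gamma_d\geq4\gamma_d'$, $\tau_d\geq4d\,\tau_d'$, and $\kappa_d\geq\frac85(d-1)\kappa_d'$ for every $d\geq2$.
\end{remark}

\section{Spectral gaps and the Szeg\H{o}--Weinberger deficit}\label{sec:gap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By \eqref{eq:shift} and $w_1\geq\dots\geq w_d$, we have $\frac d{1+\lambda}\leq(k-1)w_1+(d-k+1)w_k$. Equivalently,
\[
(d-k+1)(w_1-w_k)\leq d\Big(w_1-\frac1{1+\lambda}\Big).
\]
Multiplying by $(1+\mu_1)(1+\mu_k)/(d-k+1)$ gives \eqref{eq:gap}.
\end{proof}

\begin{remark}\label{rem:gap}
Let $(q,L)=(\frac d{d-1},2^{2/d})$ for $k=2$, and $(q,L)=(d,K_d/\lambda)$ for $k=d\geq3$. By \eqref{eq:universal} and \eqref{eq:gap},
\[
\mu_k-\mu_1\leq C(\lambda-\mu_1),\qquad C=q\,\frac{1+L\lambda}{1+\lambda}.
\]
The corresponding constant in \cite{LW26} is the larger root of
\[
P(s)=(s-1)(s-qL)+\lambda^2\tau_d'L(s-q)(s-L).
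\]
We have $L\geq1$, $C>1$, and $\lambda^3\tau_d'L\leq1$ by Remark~\ref{rem:constants}. Thus
\[
P(C)=\frac{q(L-1)}{1+\lambda}\big[\lambda^3\tau_d'L(C-L)-(C-1)\big]\leq0,
\]
and $C$ does not exceed that root.
\end{remark}

\begin{remark}\label{rem:planar}
For $d=2$, clearing denominators turns \eqref{eq:shift} into
\[
2\mu_1\mu_2\leq(\lambda-1)(\mu_1+\mu_2)+2\lambda .
\]
Together with $\mu_2\leq2\lambda$, this is the constraint on the pair $(\muu_1,\muu_2)$ in \cite[Proposition 1.10]{LW26}.
\end{remark}

\section{Optimality of the exponents}\label{sec:sharp}

We prove Theorem~\ref{thm:sharp} with two families of domains, letting $t\to0^+$. As in \cite{LW26}, one family splits the eigenvalue $\lambda$ at first order and the other does not.

First let $\Omega_t=\operatorname{diag}(e^t,e^{-t},1,\dots,1)\B$, an ellipsoid of volume $\omega_d$. Pulling back to $\B$ preserves the $L^2$ norm and turns the energy into an analytic family of forms on $H^1(\B)$, whose derivative at $t=0$ is
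\[
Q(v)=2\int_\B\big((\partial_2v)^2-(\partial_1v)^2\big)\dd x .
\]
By analytic perturbation theory \cite[Chapter VII]{Kat76}, $\lambda$ splits into $d$ analytic branches, and their slopes are the eigenvalues of $Q$ on the eigenspace. By parity, $Q$ is diagonal in the basis $u_i/\sqrt a$. Exchanging $x_1$ and $x_2$ shows that its entries are $-\sigma,\sigma,0,\dots,0$ for some $\sigma$. Since $u_1=h(r)x_1$ in $\B$,
\[
\frac{a\sigma}2=\int_\B\big(h^2+2rhh'\theta_1^2+r^2h'^2(\theta_1^4-\theta_1^2\theta_2^2)\big)\dd x
\geq\omega_d\int_0^1(r^dh^2)'\dd r=\omega_d>0 .
\]
Here we used that $\theta_1^2$ has spherical mean $1/d$, and that $\theta_1^4-\theta_1^2\theta_2^2$ has the same spherical mean as $\frac12(\theta_1^2-\theta_2^2)^2$. It follows that
\[
\mathcal D(\Omega_t)=O(t^2),\qquad\lambda-\muu_1(\Omega_t)\asymp t,\qquad
\muu_k(\Omega_t)-\muu_1(\Omega_t)\asymp t\quad(2\leq k\leq d).
\]
The function $y\mapsto|\Omega_t\cap(\B+y)|^{1/d}$ is even, and it is concave on its support by the Brunn--Minkowski inequality. So it is largest at $y=0$. The radial function of $\Omega_t$ is $1+t(\theta_1^2-\theta_2^2)+O(t^2)$, and therefore $\mathcal A(\Omega_t)=|\Omega_t\Delta\B|/\omega_d\asymp t$. This settles every exponent except the one in \eqref{eq:sum}.

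For that one, let $\Omega_t'$ be the image of $\B$ under $x\mapsto(1+t\sum_i\theta_i^4)x$. This map has differential $I+O(t)$ and commutes with permutations and sign changes of the coordinates. By the min--max principle, the eigenvalues of $\Omega_t'$ converge to those of $\B$, also within each parity class. The lowest eigenvalue among functions odd in $x_i$ and even in the other variables is independent of $i$ and tends to $\lambda$. Since $\mu_{d+1}(\B)>\lambda$, for small $t$ the numbers $\muu_1(\Omega_t'),\dots,\muu_d(\Omega_t')$ have a common value $\nu_t$, and $\nu_t\to\lambda$. As $\Omega_t'$ is not a ball,
\[
0<\mathcal D(\Omega_t')=\frac{\mathcal S(\B)-\mathcal S(\Omega_t')}{\lambda\nu_t}\longrightarrow0 .
\]
Hence the exponent $1$ in \eqref{eq:sum} cannot be lowered. \qed

\end{document}
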